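\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spinc}{${\rm Spin}^c$ }
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The $\nu^+$ invariant of an arbitrary cable knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\nu^+(K_{p,q})=\max\{0,\,p\nu^+(K)+(p-1)(q-1)/2\}$ for every knot $K$ and every cable, positive or negative. Wu proved this for large $q$, and Sato proved the lower bound in general. We also determine all the invariants $V_t$ of a cable, and obtain sharp bounds for $\nu^+$ of other satellites.
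\end{abstract}

\section{Introduction}

The concordance invariant $\nu^+$ of Hom and Wu \cite{HomWu} is the first index at which the sequence $V_t$ of Rasmussen's local $h$ invariants \cite{Ras,NiWu} vanishes. In this paper we compute it for all cable knots. Throughout, $p\geq 1$ and $q$ are coprime integers, $K_{p,q}$ is the cable of $K\subset S^3$ with longitudinal winding number $p$, and
$$\delta_{p,q}=\frac{(p-1)(q-1)}{2}.$$

\begin{thm}\label{main}
For every knot $K$ and all coprime $p\geq 1$ and $q\in\Z$,
$$\nu^+(K_{p,q})=\max\Big\{0,\ p\nu^+(K)+\frac{(p-1)(q-1)}{2}\Big\}.$$
\end{thm}

\noindent
This is a consequence of a formula for the sequence $V_t$ itself.

\begin{thm}\label{Vmain}
For every knot $K$, all coprime $p\geq 1$ and $q\in\Z$, and every integer $t\geq\max\{0,\delta_{p,q}\}$,
$$V_t(K_{p,q})=V_{\floor{(t-\delta_{p,q})/p}}(K).$$
\end{thm}

When $q<0$ this covers all $t\geq 0$. When $q>0$, the remaining values $0\leq t<\delta_{p,q}$ are given by Wu's formula (\ref{wu}) below. Since the mirror of $K_{p,q}$ is the $(p,-q)$ cable of the mirror of $K$, the correction terms of all nonzero surgeries on all iterated cables of $K$ can now be written down from the $V_t$ of $K$ and of its mirror. For instance, $V_t(K_{p,1})=V_{\floor{t/p}}(K)$ for $t\geq0$, and
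$$d\big(S^3_1(K_{2,-4s-1})\big)=-2V_s(K)\qquad (s\geq 0).$$

Theorem \ref{main} also controls other satellites. Let $P\subset S^1\times D^2$ be a pattern of winding number $w\geq 1$. Write $\gamma(P)$ for the least genus of a connected oriented cobordism in $S^1\times D^2\times[0,1]$ between $P$ and $w$ coherently oriented parallel longitudes.

\begin{cor}\label{sat}
For every knot $K$,
$$w\nu^+(K)-\gamma(P)-(w-1)\ \leq\ \nu^+(P(K))\ \leq\ w\nu^+(K)+\gamma(P).$$
The upper bound is attained by all positive cables. The lower bound is attained by all negative cables for which it is nonnegative.
\end{cor}

\begin{cor}\label{braid}
Let $P$ be a pattern which is the closure of a $p$-strand braid $\beta$ with exponent sum $e$. Choose $k\geq 0$ such that $\beta\Delta^{2k}$ is quasipositive, where $\Delta^2$ is the full twist. Then
$$\nu^+(P(K))=p\nu^+(K)+\frac{e-p+1}{2}$$
whenever $\nu^+(K)\geq 1+k(p-1)/2$. If $\beta$ is quasipositive, the formula holds for every $K$.
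\end{cor}

The closest earlier results are due to Wu and Sato. Wu \cite[Theorem 1.1]{Wu} obtained the formula of Theorem \ref{main} for $q>0$ and $q\geq(2\nu^+(K)-1)p-1$. He computed the correction terms of the reducible $pq$-surgery on $K_{p,q}$, which gives $V_t(K_{p,q})$ for $q>0$ and $0\leq t\leq pq/2$. By comparing an arbitrary cable with one in Wu's range, Sato \cite[Theorem 1.3]{Sato} showed that $\nu^+(K_{p,q})\geq p\nu^+(K)+\delta_{p,q}$ always holds. He deduced equality when $q>0$ and $\nu^+(K)=g_4(K)$ \cite[Corollary 1.4]{Sato}. What we add is the matching upper bound, with no condition on $K$ or $q$. The full knot Floer complex of a given cable can be computed by the algorithm of Chen, Zemke and Zhou \cite{CZZ}, which we do not use. Note also that $\nu^+(K_{p,q})$ depends on $K$ only through $\nu^+(K)$, whereas Hom's formula for $\tau(K_{p,q})$ \cite{Hom} involves both $\tau(K)$ and $\varepsilon(K)$.

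Like Wu, we start from the reducible surgery. Its correction terms do not see $V_t(K_{p,q})$ when $t>pq/2$, and in particular when $q<0$, so we use the cobordism maps of its trace instead. In Section 2 we express each $V_t$ as the least exponent in a relation between two such maps. In Section 3 we attach one more $2$-handle, along the companion $K$. In Section 4 we find the \spinc structures for which this handle loses no information, and use them to carry relations from the trace of $K$ to the trace of $K_{p,q}$. Section 5 chains $p$ of these relations together and proves the results above.

\section{The invariant $\nu^+$ and the trace of a surgery}

We use $HF^-$ with coefficients in $\F[[U]]$, where $\F=\Z/2\Z$, graded so that the generator $1\in HF^-(S^3)$ has degree $0$. For a knot $J\subset S^3$ and $s\in\Z$, let
$$A_s=C\{\max(i,j-s)\leq 0\},\qquad B=C\{i\leq 0\}$$
be the usual completed subcomplexes of $C=CFK^\infty(J)$, and let $v_s,h_s\colon A_s\to B$ be the usual maps. We have $H_*(B)\cong\F[[U]]$, and $H_*(A_s)$ is the sum of $\F[[U]]$ and a torsion module. On the free part, $v_s$ and $h_s$ are multiplication by $U^{V_s(J)}$ and $U^{V_{-s}(J)}$. The integers $V_s=V_s(J)\geq 0$ are concordance invariants, and for all $s\in\Z$ they satisfy
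\begin{equation}\label{Vprop}
V_{s+1}\leq V_s,\qquad V_{-s}=V_s+s .
\end{equation}
By definition $\nu^+(J)=\min\{s\mid V_s(J)=0\}$. One has $0\leq\nu^+(J)\leq g_4(J)$, and $\nu^+(T_{p,q})=\delta_{p,q}$ for $p,q>0$. See \cite{Ras,NiWu,HomWu}.

By \cite[Proposition 6.1]{BCG}, $V_{m+n}(J\#J')\leq V_m(J)+V_n(J')$ for $m,n\geq0$. If $J_0$ and $J_1$ are joined by a cobordism of genus $h$, then $V_h(J_1\#-J_0)=0$, and therefore
\begin{equation}\label{genus}
V_{t+h}(J_1)\leq V_t(J_0)\quad(t\geq 0),\qquad \nu^+(J_1)\leq\nu^+(J_0)+h .
\end{equation}
The $(p,q)$ cable pattern is the closure of $\rho^q$, where $\rho=\sigma_1\cdots\sigma_{p-1}$. For $q<q'$, both prime to $p$, inserting $(p-1)(q'-q)$ crossings by saddle moves gives a cobordism of genus $\delta_{p,q'}-\delta_{p,q}$ between $K_{p,q}$ and $K_{p,q'}$. Van Cott \cite{VC} used such cobordisms to study $\tau$.

We need one result of Wu \cite[Lemmas 4.1 and 5.1]{Wu}. Let $p,q>0$ and $0\leq t\leq pq/2$, and let $\phi\in\{0,\dots,q-1\}$ be the residue of $t-\delta_{p,q}$ modulo $q$. Then\footnote{The arXiv version of \cite[Lemma 5.1]{Wu} has an extra factor $2$ before the maximum. Subtracting the two identities from which that lemma is derived gives (\ref{wu}), which is also the form used in \cite{AGLL}.}
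\begin{equation}\label{wu}
V_t(K_{p,q})=V_t(T_{p,q})+\max\big\{V_{\floor{\phi/p}}(K),\,V_{\floor{(p+q-1-\phi)/p}}(K)\big\}.
\end{equation}
In particular, for $q>0$ we have $V_t(K_{p,q})>0$ when $0\leq t<\delta_{p,q}$, and
\begin{equation}\label{wu2}
V_{\delta_{p,q}+j}(K_{p,q})=V_{\floor{j/p}}(K)\qquad\text{when }0\leq 2j<q .
\end{equation}

Now let $n\neq0$, and let $X_n(J)$ be the $2$-handle cobordism from $S^3$ to $S^3_n(J)$. An orientation of $J$ determines a generator $\Sigma_J$ of $H_2(X_n(J))$. Let $\ft_s$ be the \spinc structure with $\langle c_1(\ft_s),\Sigma_J\rangle=2s-n$, and put
$$b_s(J)=F_{X_n(J),\ft_s}(1)\in HF^-(S^3_n(J)).$$
The framing $n$ will be clear from the context. For $n>0$ and $0\leq s\leq n/2$, the formula of Ni and Wu \cite[Proposition 1.6]{NiWu} reads
\begin{equation}\label{niwu}
d\big(S^3_n(J),\ft_s\big)=\frac{(2s-n)^2-n}{4n}-2V_s(J).
\end{equation}

The classes $b_s(J)$ are computed by the integer surgery formula of Ozsv\'ath and Szab\'o \cite{OSint}, in the minus version due to Manolescu and Ozsv\'ath \cite[Theorems 1.1 and 14.3]{MO}. Take a copy $B_s$ of $B$ for each $s$, and let
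$$D\colon\prod_{s\in\Z}A_s\to\prod_{s\in\Z}B_s$$
be the map with components $v_s\colon A_s\to B_s$ and $h_s\colon A_s\to B_{s+n}$. The formula says that $HF^-(S^3_n(J))$ is the homology of the mapping cone of $D$, and that the inclusion of $B_s$ in the cone induces $F_{X_n(J),\ft_s}$.

This description of the trace maps has been used to study $\nu$ in \cite{HMP} and $\nu^+$ in \cite{WY}. We use it as follows. For the unknot, the relation below is the familiar one from the Floer homology of plumbings \cite{OSplumb}.

\begin{lem}\label{trace}
Suppose $n<0$. Let $s$ and $m$ be integers with $m\geq0$ and $m+s\geq 0$. Then
$$U^m\,b_s(J)=U^{m+s}\,b_{s+n}(J)\quad\Longleftrightarrow\quad m\geq V_s(J).$$
\end{lem}

\begin{proof}
Let $e_k$ generate $H_*(B_k)$, and let $a_k$ be a homogeneous generator of the free part of $H_*(A_k)$. The map $D_*$ kills the torsion of each $H_*(A_k)$, and
$$D_*a_k=U^{V_k}e_k+U^{V_k+k}e_{k+n}.$$
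By the exact sequence of the mapping cone, the relation holds exactly when there are $\alpha_k\in\F[[U]]$ with
\begin{equation}\label{cone}
U^me_s+U^{m+s}e_{s+n}=D_*\Big(\sum_k\alpha_ka_k\Big).
\end{equation}
If $m\geq V_s$, take $\alpha_s=U^{m-V_s}$ and all other $\alpha_k$ zero.

Conversely, assume (\ref{cone}). For $i\geq1$ put $k_i=s+in$ and $c_i=\alpha_{k_i}U^{V_{k_i}}\in\F[[U]]$. The coefficient of $e_{k_{i+1}}$ in (\ref{cone}) gives $c_{i+1}=U^{k_i}c_i$, so $c_{i+1}=U^{k_1+\dots+k_i}c_1$. The exponent tends to $-\infty$ because $n<0$. As every $c_i$ is a power series, $c_1=0$. The coefficient of $e_{s+n}$ now gives $U^{m+s}=\alpha_sU^{V_s+s}$, so $m\geq V_s$.
\end{proof}

Changing the sign of $\Sigma_J$ exchanges $b_s$ and $b_{n-s}$. By (\ref{Vprop}) this leaves the lemma unchanged, so orientation conventions for $\Sigma_J$ play no role.

We finish by listing the general properties of cobordism maps that we use. All $3$-manifolds here are rational homology spheres, and all cobordisms are built from $2$-handles.
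\begin{itemize}
\item[(a)] The map $F_{Z,\fz}$ does not depend on the order in which the handles of $Z$ are attached. If $Z=Z_1\cup Z_2$ is a composite, then $F_{Z,\fz}=F_{Z_2,\fz|Z_2}\circ F_{Z_1,\fz|Z_1}$ \cite{OSfour}. There is only one term in this composition law, since the middle manifold has $H^1=0$.
\item[(b)] If $Q$ is a negative definite cobordism with a single $2$-handle, then $F_{Q,\fu}$ has degree $(c_1(\fu)^2+1)/4$, and the corresponding map on $HF^\infty$ is an isomorphism \cite[Section 9]{OSabs}.
\item[(c)] Let $L$ be a lens space or $S^3$. Then $HF^-(L,\fl)$ is free on one generator $\theta_\fl$, of degree $d(L,\fl)$. The K\"unneth map $x\mapsto x\otimes\theta_\fl$ is an isomorphism $HF^-(Y,\fy)\to HF^-(Y\#L,\fy\#\fl)$ \cite[Theorem 6.2]{OSprop}. It is natural in the following sense \cite[Section 4]{OSabs}. If $Q$ is a cobordism starting at $L$, and $W$ is obtained by summing $Q$ with $Y\times[0,1]$ along an arc, then
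$$F_{W,\fy\#\fu}(x\otimes\theta_\fl)=x\otimes F_{Q,\fu}(\theta_\fl),\qquad \fl=\fu|_L.$$
\end{itemize}

\section{Reducible surgery on negative cables}

In this section and the next, $p\geq2$ and $q<0$. Set $J=K_{p,q}$, and write
$$q=pf+r,\qquad f\leq-1,\qquad 1\leq r\leq p-1 .$$
Let $N$ be a tubular neighborhood of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. We place $J$ on $\partial N$ in the class $p\lambda+q\mu$. Then $\mathrm{lk}(K,J)=q$, and $\partial N$ induces the framing $pq$ on $J$.

Surgery on $J$ with this framing compresses $\partial N$ to a sphere, so
\begin{equation}\label{red}
S^3_{pq}(J)=Y\#L,\qquad Y=S^3_{q/p}(K),\qquad L=N\cup M .
\end{equation}
Here $M$ is a solid torus glued to $N$ with meridian $J$, and the ball removed from $L$ to form the connected sum lies in $M$. See \cite{Gordon} or \cite[Section 3]{Wu}. The manifold $L$ is a lens space with $|H_1(L)|=p$.

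The companion $K$ survives in (\ref{red}) as the core of $N\subset L$. Attach a $2$-handle to $L\times[0,1]$ along this core, with framing $\lambda+f\mu$, and call the resulting cobordism $Q$. It ends at
$$L'=N'\cup M,$$
where $N'$ is the solid torus with boundary $\partial N$ and meridian $\lambda+f\mu$. Thus $L'$ is a lens space or $S^3$, with $|H_1(L')|=|q-pf|=r$. The same handle, attached to $Y\#L$, gives a cobordism $W$ from $Y\#L$ to $Y\#L'$. It is the sum of $Y\times[0,1]$ and $Q$ along an arc.

Let $Z$ be the $2$-handle cobordism given by the link $K\cup J\subset S^3$ with framings $f$ and $pq$. Attaching its handles in the two possible orders, we get
\begin{equation}\label{two}
Z=X_{pq}(J)\cup W=X_f(K)\cup W',
\end{equation}
where $W'$ is a cobordism from $S^3_f(K)$ to $Y\#L'$. The group $H_2(Z)$ has basis $\Sigma_K,\Sigma_J$, with
$$\Sigma_K^2=f,\qquad \Sigma_K\cdot\Sigma_J=q,\qquad \Sigma_J^2=pq .$$
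By the exact sequence of the pair $(Z,W)$, the image of $H_2(W)\cong H_2(Q)\cong\Z$ in $H_2(Z)$ is the orthogonal complement of $\Sigma_J$. We may therefore identify a generator of $H_2(Q)$ with
\begin{equation}\label{xi}
\xi=p\Sigma_K-\Sigma_J,\qquad\text{and}\qquad \xi^2=-pr,\qquad \xi\cdot\Sigma_K=-r .
\end{equation}
In particular $Q$ is negative definite. It has a second description that does not involve $K$.

\begin{prop}\label{torus}
Let $Q_0$ be the $4$-ball with a $2$-handle attached along the torus knot $T_{p,-r}$ with framing $-pr$. Then $Q$ is obtained from $Q_0$ by attaching a $3$-handle along a separating sphere. Consequently $H_2(Q_0)=H_2(Q)$ and $\partial Q_0=(-L)\#L'$.
\end{prop}

\begin{proof}
The $2$-handle of $Q$ runs once along $N\times[0,1]\cong S^1\times D^3$, so their union is a $4$-ball. The boundary of this ball is
$$(N\times\{0\})\cup(\partial N\times[0,1])\cup N',$$
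a genus one Heegaard splitting of $S^3$ with meridians $\mu$ and $\lambda+f\mu$. The rest of $Q$ is $M\times[0,1]$, attached along $\partial N\times[0,1]$. It consists of a $2$-handle, attached along the curve $J$ on the Heegaard torus with the surface framing, and a $3$-handle. The $3$-handle disconnects the boundary into $-L$ and $L'$, so its attaching sphere is separating.

The curve $J$ meets the two meridians in $p$ and $r$ points. In this $S^3$ it is therefore the torus knot $T_{p,\pm r}$, and its surface framing is $\pm pr$ with the same sign. The sign is negative by (\ref{xi}).
\end{proof}

\section{\spinc structures on the two-handle cobordism}

We first find \spinc structures in which $Q$ induces an isomorphism. The next lemma is in essence the fact behind the recursion for correction terms of lens spaces in \cite[Proposition 4.8]{OSabs}. We prove it in terms of Chern classes, which is the form we need.

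\begin{lem}\label{sharp}
Let $\fu$ be a \spinc structure on $Q$, with restrictions $\fl$ to $L$ and $\fl'$ to $L'$. If $|\langle c_1(\fu),\xi\rangle|\leq p+r-1$, then $F_{Q,\fu}(\theta_\fl)=\theta_{\fl'}$.
\end{lem}

\begin{proof}
By property (b), $F_{Q,\fu}(\theta_\fl)=U^a\theta_{\fl'}$, where
$$2a=d(L',\fl')-d(L,\fl)-\frac{c_1(\fu)^2+1}{4}.$$
Put $c=|\langle c_1(\fu),\xi\rangle|$, so that $c_1(\fu)^2=-c^2/(pr)$ and $c\equiv pr\pmod 2$. The integer $i=(pr-c)/2$ satisfies
$$\frac{(p-1)(r-1)}{2}\leq i\leq\frac{pr}{2},$$
and hence $V_i(T_{p,r})=0$.

By Proposition \ref{torus}, $-Q_0$ is the trace of $pr$-surgery on $T_{p,r}$. Up to conjugation, $\fu$ restricts to $\ft_i$ on this trace. The additivity of $d$ and formula (\ref{niwu}) give
$$d(L',\fl')-d(L,\fl)=-d\big(S^3_{pr}(T_{p,r}),\ft_i\big)=-\frac{c^2-pr}{4pr}=\frac{c_1(\fu)^2+1}{4}.$$
Thus $a=0$.
\end{proof}

Let $\fy_t\#\fl_t$ be the restriction to $Y\#L$ of the \spinc structure $\ft_t$ on $X_{pq}(J)$. By property (c) there is a unique class $x_t\in HF^-(Y,\fy_t)$ such that
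\begin{equation}\label{xt}
b_t(J)=x_t\otimes\theta_{\fl_t}.
\end{equation}
Lemma \ref{trace} relates $x_t$ to $x_{t+pq}$, with an exponent governed by the cable. The next proposition relates $x_t$ to $x_{t+q}$, with an exponent governed by the companion. Its shape is the one suggested by the rational surgery formula \cite{OSrat} for $Y$, although the proof does not use that formula.

\begin{prop}\label{step}
Let $t\in\Z$ and $s=\floor{(t-\delta_{p,q})/p}$. Then
$$U^m\,x_t=U^{m+s}\,x_{t+q}\qquad\text{for every }m\geq V_s(K).$$
\end{prop}

\begin{proof}
Since $Z$ is simply connected, there is a unique \spinc structure $\fz$ on $Z$ with
$$\langle c_1(\fz),\Sigma_K\rangle=2s-f,\qquad\langle c_1(\fz),\Sigma_J\rangle=2t-pq .$$
Let $\fz'=\fz+\mathrm{PD}[\Sigma_K]$. On $X_f(K)$, the structures $\fz$ and $\fz'$ restrict to $\ft_s$ and $\ft_{s+f}$. On $X_{pq}(J)$, they restrict to $\ft_t$ and $\ft_{t+q}$. They agree on $W'$, because $\Sigma_K$ is represented by a surface inside $X_f(K)$. In particular they agree on $Y\#L'$, and we write $\fl'$ for their common restriction to $L'$.

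We first use the decomposition $Z=X_f(K)\cup W'$. As $f<0$, Lemma \ref{trace} gives $U^mb_s(K)=U^{m+s}b_{s+f}(K)$. Applying $F_{W',\fz|W'}$ and property (a), we obtain
\begin{equation}\label{Zrel}
U^mF_{Z,\fz}(1)=U^{m+s}F_{Z,\fz'}(1).
\end{equation}

Next we use the decomposition $Z=X_{pq}(J)\cup W$. Write $t-\delta_{p,q}=ps+k$ with $0\leq k\leq p-1$, so that $2t-pq=2ps+2k-p-q+1$. From (\ref{xi}),
\begin{align*}
\langle c_1(\fz),\xi\rangle&=p(2s-f)-(2t-pq)=p+r-1-2k,\\
\langle c_1(\fz'),\xi\rangle&=\langle c_1(\fz),\xi\rangle-2r=p-r-1-2k .
\end{align*}
Both numbers lie between $-(p+r-1)$ and $p+r-1$. Lemma \ref{sharp} therefore applies to the \spinc structures on $Q$ induced by $\fz$ and by $\fz'$. Together with (\ref{xt}) and properties (a) and (c), it gives
$$F_{Z,\fz}(1)=x_t\otimes\theta_{\fl'},\qquad F_{Z,\fz'}(1)=x_{t+q}\otimes\theta_{\fl'}.$$
Substitute these in (\ref{Zrel}). Since $x\mapsto x\otimes\theta_{\fl'}$ is injective, the proposition follows.
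\end{proof}

\section{Proof of the cabling formula}

To pass from $x_t$ to $x_{t+pq}$ we apply Proposition \ref{step} $p$ times. The following lemma shows that, when $t\geq0$, a power of $U$ that suffices for the first step suffices for all of them.

\begin{lem}\label{arith}
Let $p\geq2$, $q<0$ and $t\geq0$. Define
$$s_i=\Big\lfloor\frac{t-\delta_{p,q}+iq}{p}\Big\rfloor\quad(0\leq i<p),\qquad S_i=s_0+\dots+s_{i-1}\quad(0\leq i\leq p).$$
Then $S_p=t$, and
$$V_{s_i}(K)\leq V_{s_0}(K)+S_i\qquad(0\leq i<p).$$
\end{lem}

\begin{proof}
The numerators $t-\delta_{p,q}+iq$ run once through the residues modulo $p$. Hence
$$S_p=t-\delta_{p,q}+\frac{q(p-1)}{2}-\frac{p-1}{2}=t .$$
Since $q<0$, the $s_i$ are non-increasing. So $S_i$ is a concave function of $i$ with $S_0=0$ and $S_p\geq0$, and all $S_i$ are nonnegative.

The inequality is trivial for $i=0$, so let $i\geq1$ and abbreviate $V_s(K)$ to $V_s$. Suppose first that $s_0+s_i\leq0$. By (\ref{Vprop}),
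$$V_{s_i}=V_{-s_i}-s_i\leq V_{s_0}-s_i\leq V_{s_0}+S_i,$$
where the last step uses $S_i+s_i=S_{i+1}\geq0$.

Suppose now that $s_0+s_i\geq1$. By (\ref{Vprop}) again,
$$V_{s_i}\leq V_{-s_0}=V_{s_0}+s_0 ,$$
so it suffices to show that $s_1+\dots+s_{i-1}\geq0$. Let $y_j=(t-\delta_{p,q}+jq)/p$. For $0<j<i$,
$$s_j+s_{i-j}>y_j+y_{i-j}-2=y_0+y_i-2\geq s_0+s_i-2\geq-1 .$$
Thus $s_j+s_{i-j}\geq0$, and summing over $j$ finishes the proof.
\end{proof}

\begin{prop}\label{upper}
For $p\geq2$, $q<0$ and $t\geq0$, we have $V_t(K_{p,q})\leq V_{\floor{(t-\delta_{p,q})/p}}(K)$.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{arith}, and put $m=V_{s_0}(K)$. That lemma gives $m+S_i\geq V_{s_i}(K)$. So Proposition \ref{step}, with $t+iq$ in place of $t$, yields
$$U^{m+S_i}\,x_{t+iq}=U^{m+S_{i+1}}\,x_{t+(i+1)q}\qquad(0\leq i<p).$$
Combining these $p$ equations and using $S_p=t$, we find $U^mx_t=U^{m+t}x_{t+pq}$.

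The structures $\ft_t$ and $\ft_{t+pq}$ on $X_{pq}(J)$ differ by $\mathrm{PD}[\Sigma_J]$, so $\fl_t=\fl_{t+pq}$. By (\ref{xt}),
$$U^m\,b_t(J)=U^{m+t}\,b_{t+pq}(J).$$
As $pq<0$, Lemma \ref{trace} applies to $J=K_{p,q}$ and gives $V_t(J)\leq m$.
\end{proof}

As an illustration, take $K=T_{2,7}$, for which $(V_0,V_1,V_2,V_3)=(2,1,1,0)$. Let $(p,q)=(3,-2)$ and $t=0$. Then $(s_0,s_1,s_2)=(1,0,-1)$, and Proposition \ref{step} gives
$$Ux_0=U^2x_{-2}=U^2x_{-4}=Ux_{-6},$$
using the least permitted exponent at each step. Hence $V_0(K_{3,-2})\leq1$. This is exact, because $\nu^+(K_{3,-2})\geq6$ by Sato's inequality.

\begin{proof}[Proof of Theorem \ref{Vmain}]
The case $p=1$ is trivial, so let $p\geq2$. Write $t=\delta_{p,q}+j$. By hypothesis $t\geq0$ and $j\geq0$.

For the lower bound we compare with a large cable, as Sato does in \cite{Sato}. Choose $q'>\max\{q,2j\}$ prime to $p$. The cobordism of genus $\delta_{p,q'}-\delta_{p,q}$ from Section 2, together with (\ref{genus}) and (\ref{wu2}), gives
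$$V_t(K_{p,q})\geq V_{\delta_{p,q'}+j}(K_{p,q'})=V_{\floor{j/p}}(K).$$

For $q<0$ the upper bound is Proposition \ref{upper}. Let $q>0$. If $j<p-1$, then (\ref{Vprop}) and (\ref{wu2}) give
$$V_t(K_{p,q})\leq V_{\delta_{p,q}}(K_{p,q})=V_0(K)=V_{\floor{j/p}}(K).$$
If $j\geq p-1$, we compare with $K_{p,-1}$. Since $\delta_{p,-1}=-(p-1)$, this knot is joined to $K_{p,q}$ by a cobordism of genus $\delta_{p,q}+p-1$. By (\ref{genus}) and Proposition \ref{upper},
\[
V_t(K_{p,q})\leq V_{j-(p-1)}(K_{p,-1})\leq V_{\floor{j/p}}(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\geq\max\{0,\delta_{p,q}\}$. By Theorem \ref{Vmain}, $V_t(K_{p,q})=0$ exactly when $\floor{(t-\delta_{p,q})/p}\geq\nu^+(K)$, that is, when $t\geq p\nu^+(K)+\delta_{p,q}$. No smaller index has $V_t(K_{p,q})=0$: this follows from (\ref{Vprop}) for $t<0$, and from (\ref{wu}) for $0\leq t<\delta_{p,q}$. The least $t$ with $V_t(K_{p,q})=0$ is therefore $\max\{0,p\nu^+(K)+\delta_{p,q}\}$.
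\end{proof}

The corollaries follow by comparing a pattern with a cable through a cobordism in the solid torus, a device used in \cite{VC,CH}. Their lower bounds need only Sato's inequality. Their upper bounds rely on Theorem \ref{main} for negative cables.

\begin{proof}[Proof of Corollary \ref{sat}]
The $(w,\pm1)$ cable pattern is joined to $w$ parallel longitudes by a connected planar surface. Glue this surface, along the $w$ longitudes, to one that realizes $\gamma(P)$. This gives a cobordism of genus $\gamma(P)+w-1$ between $P(K)$ and $K_{w,\pm1}$. Since $\nu^+(K_{w,1})=w\nu^+(K)$, the lower bound follows from (\ref{genus}). If $\nu^+(K)\geq1$, then $\nu^+(K_{w,-1})=w\nu^+(K)-(w-1)$ by Theorem \ref{main}, and the upper bound also follows from (\ref{genus}).

Suppose $\nu^+(K)=0$, and let $O$ be the unknot. By \cite[Proposition 1.7]{Sato}, $\nu^+(K\#-K')=0$ implies $\nu^+(P(K)\#-P(K'))=0$. Taking $K'=O$ and using the subadditivity of the $V_t$, we get
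$$\nu^+(P(K))\leq\nu^+(P(O))\leq g_4(P(O))\leq\gamma(P).$$
The last inequality holds because $w$ parallel longitudes of $O$ form an unlink.

Finally, let $P$ be the $(p,q)$ cable pattern with $q\neq0$. Smoothing all crossings of $\rho^q$ shows that $\gamma(P)\leq\delta_{p,|q|}$, and equality holds because $g_4(T_{p,q})=\delta_{p,|q|}$. So $\delta_{p,q}=\gamma(P)$ for $q>0$, and $\delta_{p,q}=-\gamma(P)-(p-1)$ for $q<0$. The claims of sharpness now follow from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{braid}]
Put $\delta=(e-p+1)/2$. Multiplying a braid by a conjugate of some $\sigma_i$ changes its closure by a saddle move in the solid torus. Hence, if $q$ is prime to $p$ and either $\beta^{-1}\rho^q$ or $\rho^{-q}\beta$ is quasipositive, then $P(K)$ and $K_{p,q}$ are joined by a cobordism of genus $|\delta-\delta_{p,q}|$.

Recall that $\rho^p=\Delta^2$ is central. For large $q\equiv1\pmod p$ the braid $\beta^{-1}\rho^q$ is positive, so for every $K$ we have
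$$\nu^+(P(K))\geq\nu^+(K_{p,q})-(\delta_{p,q}-\delta)=p\nu^+(K)+\delta .$$

Now take $q=-pk-1$. Then $\rho^{-q}\beta=\rho\,\beta\Delta^{2k}$ is quasipositive. If $\nu^+(K)\geq1+k(p-1)/2$, then
$$p\nu^+(K)+\delta_{p,q}=p\Big(\nu^+(K)-\frac{k(p-1)}{2}\Big)-(p-1)>0 .$$
Theorem \ref{main} and (\ref{genus}) then give
$$\nu^+(P(K))\leq\nu^+(K_{p,q})+(\delta-\delta_{p,q})=p\nu^+(K)+\delta .$$

If $\beta$ is quasipositive, its $e$ bands give a connected cobordism of genus $\delta$ from $p$ parallel longitudes to $P$. So $\gamma(P)\leq\delta$, and Corollary \ref{sat} gives the upper bound for every $K$.
\end{proof}

\end{document}
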